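\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gauss}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\icxle}{\lesssim_{\mathrm{icx}}}
\newcommand{\projle}{\lesssim_{\mathrm{proj}+}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Increasing Convex Order Between Gaussian Vectors:\\[0.3ex]
Positive Projections, Exact Thresholds and Copositivity}
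\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Increasing convex order compares risks through both their size and their
variability. For Gaussian vectors with ordered means, M\"uller showed in 2001
that a positive semidefinite difference of covariance matrices is sufficient
for this order and that a copositive difference is necessary. He left the gap
open. We prove that copositivity is the exact condition on the covariance
matrices, in every dimension \(d\): it holds if and only if the vectors become
ordered once their means are far enough apart. A separation of
\(\sqrt{2\log d}+0.4\) standard deviations is always enough, and the separation
we obtain is optimal in the worst case up to an additive constant. More
generally, a Gaussian vector whose positive projections are dominated by those
of an arbitrary integrable vector is dominated by a translate of that vector.
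For equicorrelated Gaussian vectors with nonnegative correlation, we find the
complete criterion: one must add to M\"uller's necessary conditions a single
inequality, between the expected maxima. Finally, we show that no matrix
criterion can cover all cases. The order between Gaussian vectors is not
semialgebraic as soon as \(d\ge2\), and deciding it is co-NP-hard.
\end{abstract}

\section{Introduction}

\subsection{Increasing convex order in dimension one}

A risk-averse agent dislikes losses that are large and losses that are
uncertain. Increasing convex order records both preferences. For real-valued
\(X,Y\in L^1\), one writes \(X\icxle Y\) when \(\E[f(X)]\le\E[f(Y)]\) for every
nondecreasing convex function \(f\). It is enough to compare the stop-loss
premiums \(\E[(X-t)_+]\) and \(\E[(Y-t)_+]\) for \(t\in\R\); see~\cite{MS}. For
Gaussian variables, this gives
\begin{equation}\label{eq:scalar}
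    \Gauss(\mu_X,\sigma_X^2)\icxle\Gauss(\mu_Y,\sigma_Y^2)
    \quad\Longleftrightarrow\quad
    \mu_X\le\mu_Y\ \text{ and }\ \sigma_X\le\sigma_Y.
\end{equation}

\subsection{Multivariate order and positive projections}

Inequalities between vectors are understood coordinate by coordinate. For
\(\R^d\)-valued \(X,Y\in L^1\), the relation \(X\icxle Y\) is defined as above,
using the convex functions \(f:\R^d\to\R\) that are nondecreasing in each
coordinate. Among these are the functions of a portfolio \(\xi'x\) with
nonnegative weights, which suggests a weaker comparison.

\begin{definition}[Positive projected order]
We write \(X\projle Y\) if \(\xi'X\icxle\xi'Y\) for all \(\xi\in\R_+^d\).
\end{definition}

\begin{remark}[Test functions]\label{rem:tests}
To establish \(X\icxle Y\), it suffices to consider the functions
\begin{equation}\label{eq:polyhedral}
    f(x)=\max_{1\le j\le N}\,(\xi_j'x-\alpha_j),
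    \qquad \xi_j\in\R_+^d,\quad\alpha_j\in\R.
\end{equation}
Indeed, supporting hyperplanes at a dense sequence of points express any
nondecreasing convex function as an increasing limit of such functions, and
monotone convergence applies. After mollification, one may instead use smooth
nondecreasing convex functions with bounded first and second derivatives. We
call these \emph{regular}.
\end{remark}

\subsection{Comparing two Gaussian vectors}

Let \(X\sim\Gauss(\mu_X,\Sigma_X)\) and \(Y\sim\Gauss(\mu_Y,\Sigma_Y)\), and set
\(\Delta=\Sigma_Y-\Sigma_X\). Recall that \(\Delta\) is \emph{copositive} if
\(\xi'\Delta\xi\ge0\) for all \(\xi\in\R_+^d\). By \eqref{eq:scalar},
\(X\projle Y\) holds exactly when \(\mu_X\le\mu_Y\) and \(\Delta\) is
copositive. M\"uller~\cite{Muller} characterised several stochastic orders
between Gaussian vectors, but for increasing convex order he obtained only
\begin{equation}\label{eq:muller}
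    \begin{array}{c}\mu_X\le\mu_Y,\\ \Delta\text{ positive semidefinite}\end{array}
    \quad\Longrightarrow\quad X\icxle Y\quad\Longrightarrow\quad
    \begin{array}{c}\mu_X\le\mu_Y,\\ \Delta\text{ copositive.}\end{array}
\end{equation}
These implications were later placed in the framework of Hessian
orders~\cite{AS} and extended to elliptical distributions and their
mixtures~\cite{Yin,PZY}. To our knowledge, the gap between them has remained.
With equal means, the order reduces to convex order and \(\Delta\) must be
positive semidefinite. The problem is to understand what a difference of means
can compensate for.

We show that it can compensate for exactly the copositive matrices. Writing
\(\sigma_X\) and \(\sigma_Y\) for the vectors of standard deviations,
Theorem~\ref{thm:copositive} gives
\begin{equ}
\end{equ}
\[
    \Delta\text{ copositive}\quad\text{and}\quad
    \mu_Y-\mu_X\ge\sqrt{2\log d}\;\sigma_X+\frac{\sigma_Y}{\sqrt{2\pi}}
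    \quad\Longrightarrow\quad X\icxle Y.
\]
Theorem~\ref{thm:general} extends this to an arbitrary dominating distribution.
We determine the admissible means exactly when \(Y\) is comonotone
(Theorem~\ref{thm:comonotone}) and in the equicorrelated model
(Theorem~\ref{thm:equicorrelated}). We do not give a formula for the admissible
means of a general pair of covariance matrices.
Proposition~\ref{prop:semialgebraic} and Corollary~\ref{cor:hard} show that
such a formula can be neither algebraic nor, unless \(\mathrm P=\mathrm{NP}\),
decidable in polynomial time.

A related result appears in the recent work of Gu\'eant~\cite{Gueant}. Answering a
question of Jourdain and Pag\`es~\cite{JP}, he proved that directional
inequalities between standard deviations imply convex order between a centred
Gaussian distribution and a mixture of two others. He builds a basis on the
direction in which the inequality is tightest, solves a planar problem in that
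basis, and represents all the distributions with a common Gaussian vector. We
use a similar basis in dimension two. In higher dimension, we let the extremal
direction vary, with the point in Section~\ref{sec:equi} and with the quantile
level in Section~\ref{sec:copositive}, where the comparison reduces to
a single Gaussian scalar. The other tools are classical: Gaussian interpolation as
in~\cite{Muller}, Stein kernels~\cite{Stein}, and the use of concentration to
pass from one-dimensional to multivariate tail bounds (compare~\cite{Latala}).

Section~\ref{sec:limitations} contains the negative results.
Section~\ref{sec:thresholds} computes exact thresholds, in the plane and then
in any dimension. Section~\ref{sec:copositive} proves the copositivity theorem
and its extensions, and Section~\ref{sec:conclusion} lists what remains open.

Throughout, \(\zeta\sim\Gauss(0,1)\) has density \(\varphi\) and distribution
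function \(\Phi=1-\overline\Phi\), and \(Z\sim\Gauss(0,I_d)\) is independent of
\(\zeta\). We write \(\one=(1,\ldots,1)'\) and \(J=\one\one'\). A prime denotes
transposition on vectors and differentiation on scalar functions.

\section{Limitations of projection tests and of matrix criteria}
\label{sec:limitations}

\subsection{A counterexample that survives every translation}

Outside the Gaussian setting, a difference of means need not close the gap
between the two orders. We use the triangle of Pinelis, presented in
\cite[Theorem~1]{Gueant}, at a random scale.

\begin{theorem}[No translation suffices in general]\label{thm:triangle}
There exist \(\R^3\)-valued \(X,Y\in L^1\) such that \(X\projle Y\), but
\(X\not\icxle Y+m\) for every \(m\in\R^3\).
\end{theorem}

\begin{proof}
Consider the triangle whose vertices are the permutations of \((1,1,-2)\). Its
centroid is \(0\) and its edge midpoints are the permutations of
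\((1,-\frac12,-\frac12)\). Let \(U\) be a uniformly chosen midpoint. Let \(V\)
be \(0\) with probability \(\frac12\) and a uniformly chosen vertex otherwise.
Popoviciu's inequality, as applied in~\cite{Gueant}, says that
\(\E[\psi(\xi'U)]\le\E[\psi(\xi'V)]\) for all \(\xi\in\R^3\) and all convex
\(\psi:\R\to\R\). Take an independent \(T\) with \(\P(T>t)=t^{-2}\) for
\(t\ge1\), and set \(X=TU\) and \(Y=TV\). Conditioning on \(T\) gives
\(X\projle Y\).

Fix \(m\), put \(k=\max_i|m_i|\), and take \(t>2k+1\). For
\(f(x)=(\max_ix_i-t)_+\),
\[
    \E[f(Y+m)]\le\frac12\E[(T+k-t)_+]=\frac1{2(t-k)}<\frac1t=\E[f(X)].
    \qedhere
\]
\end{proof}

\subsection{Comonotone bounds and the absence of an algebraic criterion}

We shall use the Gaussian isoperimetric inequality~\cite{Borell,ST}: for a
closed set \(A\subset\R^d\), \(r\in\R\) and \(s\ge0\),
\begin{equation}\label{eq:iso}
    \P(Z\in A)\ge\Phi(r)\quad\Longrightarrow\quad
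    \P(\dist(Z,A)\le s)\ge\Phi(r+s).
\end{equation}

\begin{theorem}[Comonotone dominating vector]\label{thm:comonotone}
Let \(X\sim\Gauss(0,\Sigma_X)\), \(\tau\in(0,\infty)^d\) and \(m\in\R^d\). Then
\[
    X\icxle m+\zeta\tau\quad\Longleftrightarrow\quad
    \sigma_X\le\tau\quad\text{and}\quad
    \E\Bigl[\max_i\frac{X_i-m_i}{\tau_i}\Bigr]\le0.
\]
\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:scalar} and the test function
\(x\mapsto\max_i(x_i-m_i)/\tau_i\).

Conversely, write \(X=\Sigma_X^{1/2}Z\). Then \(W=\max_i(X_i-m_i)/\tau_i\) is a
\(1\)-Lipschitz function of \(Z\). Let \(q(r)\) be the quantile of \(W-\E[W]\)
at level \(\Phi(r)\). The function \(q\) is nondecreasing, and so is
\(r\mapsto r-q(r)\) by \eqref{eq:iso}. For \(f\) as in \eqref{eq:polyhedral},
set \(\psi(t)=f(m+t\tau)\). Since \(X\le m+W\tau\) and \(\E[W]\le0\), we have
\(\E[f(X)]\le\E[\psi(q(\zeta))]\). Moreover, by convexity,
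\[
    \E[\psi(\zeta)]-\E[\psi(q(\zeta))]
    \ge\E\bigl[\psi_+'(q(\zeta))\,(\zeta-q(\zeta))\bigr].
\]
The right-hand side is the covariance of two nondecreasing functions of
\(\zeta\), hence is nonnegative.
\end{proof}

\begin{proposition}[No algebraic criterion]\label{prop:semialgebraic}
For \(d\ge2\), the set of \((\mu_X,\Sigma_X,\mu_Y,\Sigma_Y)\) such that
\(\Gauss(\mu_X,\Sigma_X)\icxle\Gauss(\mu_Y,\Sigma_Y)\) is not semialgebraic.
This remains true if both matrices are required to be positive definite.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:tests}, the set is closed. It is also stable under adding
\(\varepsilon I_d\) to both matrices, so it is the closure of its positive
definite part. Closures of semialgebraic sets are semialgebraic, and it
suffices to prove the first assertion. Padding with zero coordinates, we may
take \(d=2\). By Theorem~\ref{thm:comonotone},
\[
    (\zeta,-\zeta)\icxle(\zeta+s+2t,\ \zeta+s)
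    \quad\Longleftrightarrow\quad s\ge2\,\E[(\zeta-t)_+].
\]
The function \(t\mapsto\E[(\zeta-t)_+]\) is positive and decays faster than
every power of \(t\). No semialgebraic function does so;
see~\cite[Chapter~2]{BCR}.
\end{proof}

By the Tarski--Seidenberg theorem, this excludes every criterion made of
polynomial inequalities and finitely many quantified real variables. Positive
semidefiniteness, copositivity and the coupling condition of \cite{JP,Gueant}
are all of that form.

\section{Exact thresholds for the difference of means}\label{sec:thresholds}

We need a few properties of
\[
    R(t)=\frac{\Phi(t)}{\varphi(t)}=\int_0^\infty e^{ts-s^2/2}\,ds
    \quad\text{and}\quad\Lambda=\frac{R'}R.
\]
Since \(R'=1+tR\), and \(R\) is increasing and strictly log-convex,
\begin{equation}\label{eq:lambda}
    \Lambda=t+\frac1R>0
    \quad\text{and}\quad
    \Lambda'=1-\frac\Lambda R\in(0,1).
\end{equation}
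Set \(\gamma=\Lambda(0)=\sqrt{2/\pi}\). As
\(\varphi(t)/\overline\Phi(t)=t+\Lambda(-t)\), we have
\begin{equation}\label{eq:mills}
    \forall t\ge0,\quad t<\frac{\varphi(t)}{\overline\Phi(t)}\le t+\gamma.
\end{equation}
We also use the Gaussian interpolation formula. If \(f\) is smooth with bounded
first and second derivatives, and \(X_a\sim\Gauss(\mu_a,\Sigma_a)\) has
parameters depending smoothly on \(a\), then
\begin{equation}\label{eq:interpolation}
    \frac d{da}\E[f(X_a)]
    =\dot\mu_a'\,\E[\nabla f(X_a)]
    +\frac12\tr\bigl(\dot\Sigma_a\,\E[\nabla^2f(X_a)]\bigr).
\end{equation}

\subsection{The case \(d=2\)}

As in~\cite{Gueant}, the basis is built on a minimising direction.

\begin{lemma}[A change of basis]\label{lem:basis}
Let \(d=2\) and let \(\Sigma_X\) be positive definite. If \(\Delta\) is
copositive but not positive semidefinite, there is a basis \((v,u)\) of
\(\R^2\) such that
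\begin{equation}\label{eq:basis}
    v'\Sigma_Xu=v'\Sigma_Yu=0,\qquad
    0<-u'\Delta u\le v'\Delta v,\qquad
    \R_+^2\subset\{\lambda_1v+\lambda_2u:|\lambda_2|\le\lambda_1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(u\) minimise \(\xi'\Sigma_Y\xi/\xi'\Sigma_X\xi\), so that
\(u'\Delta u<0\). Choose \(v\ne0\) with \(v'\Sigma_Xu=0\). The first-order
condition gives \(v'\Sigma_Yu=0\). For a nonzero vector
\(\lambda_1v+\lambda_2u\) in \(\R_+^2\), copositivity reads
\(\lambda_1^2\,v'\Delta v+\lambda_2^2\,u'\Delta u\ge0\). Hence \(\lambda_1\ne0\).
By connectedness its sign is constant, and we may assume that it is positive.
Rescale \(u\) so that the maximum of \(|\lambda_2|/\lambda_1\) on
\(\R_+^2\setminus\{0\}\) is \(1\). At a maximiser, copositivity gives
\(v'\Delta v+u'\Delta u\ge0\).
\end{proof}

The next lemma gives the price of moving variance from the second coordinate
to the first.

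\begin{lemma}[A planar inequality]\label{lem:planar}
Let \(F(s,t)\) be smooth and convex, with bounded first and second derivatives,
and suppose that \(|F_t|\le F_s\). Then, for all \(s\in\R\),
\[
    \E[(F_{tt}-F_{ss})(s,\zeta)]\le\gamma\,\E[F_s(s,\zeta)].
\]
\end{lemma}

\begin{proof}
For \(t\ge0\), set \(w=\gamma\overline\Phi/\varphi\), \(y=\sqrt w\) and
\(n=1-y\). Then \(w(0)=1\) and \(w'=tw-\gamma\). By \eqref{eq:mills},
\(0<\gamma-tw\le\gamma w\). Hence \(0<w\le1\),
\(0<2n'=(\gamma-tw)/y\le\gamma y\), and
\begin{equation}\label{eq:planar-sign}
    2nn'\le\gamma y(1-y)\le\gamma(1-w)\le tw\le t.
\end{equation}
Extend \(n\) to an odd \(C^1\) function on \(\R\). Convexity gives
\(F_{ss}-2nF_{st}+n^2F_{tt}\ge0\). Integrating by parts in \(t\), we obtain
\[
    \E[F_{tt}-F_{ss}]\le\E[(1+n^2)F_{tt}-2nF_{st}]=\E[AF_t-BF_s],
\]
where \(A=t(1+n^2)-2nn'\) is odd and \(B=2(tn-n')\) is even. For \(t\ge0\), we
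have \(A\ge0\) by \eqref{eq:planar-sign}, and \(A-B=tw-w'=\gamma\). Therefore
\(AF_t-BF_s\le(|A|-B)F_s=\gamma F_s\) everywhere.
\end{proof}

\begin{proposition}[An explicit translation in the plane]\label{prop:planar}
Let \(X\) and \(Y\) be centred Gaussian vectors in \(\R^2\), and let \((v,u)\)
be a basis satisfying \eqref{eq:basis}. Then \(X\icxle Y+m\), where \(m\) is
defined by
\[
    u'm=0\quad\text{and}\quad
    v'm=\gamma\bigl(\sqrt{u'\Sigma_Xu}-\sqrt{u'\Sigma_Yu}\bigr).
\]
\end{proposition}

\begin{proof}
Write a regular function as \(f(x)=F(v'x,u'x)\). Since
\(\nabla f=F_sv+F_tu\in\R_+^2\), we have \(|F_t|\le F_s\). Set
\(a_X=\sqrt{u'\Sigma_Xu}\) and \(a_Y=\sqrt{u'\Sigma_Yu}<a_X\). For
\(a\in[a_Y,a_X]\), consider independent variables
\[
    S_a\sim\Gauss\bigl(\gamma(a_X-a),\ v'\Sigma_Xv+a_X^2-a^2\bigr)
    \quad\text{and}\quad T_a\sim\Gauss(0,a^2).
\]
By \eqref{eq:interpolation} and Lemma~\ref{lem:planar}, applied to
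\((s,t)\mapsto F(as,at)\),
\[
    \frac d{da}\E[F(S_a,T_a)]=a\,\E[F_{tt}-F_{ss}]-\gamma\,\E[F_s]\le0
\]
for \(a\in(a_Y,a_X)\). Thus \(\E[f(X)]\le\E[F(S_{a_Y},T_{a_Y})]\). By
\eqref{eq:basis}, the distribution of \((v'(Y+m),u'(Y+m))\) is obtained by
adding independent centred Gaussian noise to \(S_{a_Y}\). Jensen's inequality
concludes the proof.
\end{proof}

\subsection{Equicorrelated vectors in arbitrary dimension}\label{sec:equi}

Fix \(d\ge2\) and let \(\kappa=\E[\max_iZ_i]>0\). The maximum has density
\(\omega=d\varphi\Phi^{d-1}\). With \(D=(d-1)/R\), we have
\(\omega'=(D-t)\omega\) and \(D'=-\Lambda D\). Its Stein kernel
\[
    \theta(t)=\frac1{\omega(t)}\int_t^\infty(s-\kappa)\,\omega(s)\,ds
\]
is positive and satisfies
\begin{equation}\label{eq:theta}
    \theta'=\kappa-t+(t-D)\theta
    \quad\text{and}\quad
    1-\theta(t)=\frac1{\omega(t)}\int_t^\infty(\kappa-D)\,\omega.
\end{equation}
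Since \(D\) is strictly decreasing and \(\int_\R D\omega=\kappa\), the last
integral is positive. We may thus define
\[
    y=\sqrt{1-\theta}\in(0,1),\qquad n=1-y,\qquad g=2n'+nD.
\]
The following estimate takes the place of \eqref{eq:planar-sign}.

\begin{lemma}[A bound on the Stein kernel of the maximum]\label{lem:barrier}
We have \(\Lambda ng<1-n^2\) on \(\R\).
\end{lemma}

\begin{proof}
Using \(\theta=n(2-n)\) and \(\theta'=2yn'\) in \eqref{eq:theta}, we get
\begin{equation}\label{eq:g}
    yg=\kappa-ty^2-nD.
\end{equation}
Differentiation yields
\begin{equation}\label{eq:g-prime}
    g'=-y+2tn'+\frac{n'(g-D)+n\Lambda D}{y}.
\end{equation}
Set \(K=\Lambda ng/(1-n^2)\). As \(t\to+\infty\), both \(D\) and
\(\overline\Phi\) decay faster than every power of \(t\). The second identity in
\eqref{eq:theta} and the expansion of \(\overline\Phi/\varphi\) give
\(y^2=\kappa(t^{-1}-t^{-3})+O(t^{-5})\). By \eqref{eq:g}, \(g\sim y/t\). Since
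\(\Lambda\sim t\), \(n\to1\) and \(1-n^2\sim2y\), we obtain \(K\to\frac12\).

Suppose that \(K\ge1\) somewhere. There is then a largest \(t\) with \(K(t)=1\),
and \(K'(t)\le0\). At this point, \(g=(1-n^2)/(n\Lambda)>0\). Set \(e=2n'/g\), so
that \(nD=(1-e)g\) and \(e<1\). By \eqref{eq:g-prime},
\[
    \frac{g'}g=-\frac{n\Lambda}{1+n}+te
    +\frac{eg}{2n}\Bigl(\frac ey-1\Bigr)+\frac{(1-e)\Lambda}y.
\]
Moreover,
\[
    K'=\frac{\Lambda'}\Lambda+\frac{eg}{2n}\,\frac{1+n^2}{1-n^2}+\frac{g'}g.
\]
The terms containing \(eg/(2n)\) add up to
\(e/\Lambda+(1+n)e^2/(2n^2\Lambda)\). By \eqref{eq:lambda},
\(t+1/\Lambda=\Lambda+\Lambda'/\Lambda\). Consequently,
\[
    K'=\frac1\Lambda\Bigl((1+e)\Lambda'+\frac{1+n}{2n^2}\,e^2\Bigr)
    +\Lambda\Bigl(e+\frac{1-e}y-\frac n{1+n}\Bigr).
\]
The first bracket is at least \(\min(0,1+e)+e^2\ge0\), because \(0<\Lambda'<1\)
and \(1+n\ge2n^2\). The second exceeds \(\frac12\), because \(e<1\), \(y<1\) and
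\(n<1\). Hence \(K'(t)>0\), a contradiction.
\end{proof}

\begin{proposition}[A sharp inequality in arbitrary dimension]\label{prop:hessian}
For every regular function \(f\) on \(\R^d\), with Hessian \(H\),
\[
    \E\bigl[\tr H(Z)-\one'H(Z)\one\bigr]\le\kappa\,\E[\one'\nabla f(Z)].
\]
\end{proposition}

\begin{proof}
For \(x\in\R^d\), set \(t=\max_ix_i\) and \(r_j=R(x_j)/R(t)\in(0,1]\). Below,
\(n,\theta,g,D\) and \(\Lambda\) are evaluated at \(t\). Consider the bounded,
locally Lipschitz vector fields
\[
    V_j=n(2-nr_j)\,r=\theta r+n^2(1-r_j)\,r,\qquad1\le j\le d.
\]
Expanding \((\one-nr)'H(\one-nr)\ge0\) gives
\begin{equation}\label{eq:square}
    \tr H-\one'H\one\le\sum_{j=1}^d(e_j-V_j)'\nabla\partial_jf.
\end{equation}
Write \(\delta(V)=x'V-\operatorname{div}V\) for the Gaussian divergence. We claim
that, almost everywhere,
\begin{equation}\label{eq:claim}
    x_j-\delta(V_j)\le\kappa.
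\end{equation}
This suffices. Indeed, multiply \eqref{eq:square} by a nonnegative smooth
cut-off, integrate by parts, and use \eqref{eq:claim} and \(\partial_jf\ge0\).
The cut-off can then be removed, since \(V_j\), \(\nabla f\) and \(H\) are
bounded.

Where the maximal coordinate is unique, the identity \(R'(s)=1+sR(s)\) gives
\[
    \delta(r)=t-D,\qquad r'\nabla t=1,\qquad r'\nabla r_j=r_j(x_jr_j-t).
\]
Hence \(\delta(\theta r)=t-\kappa\) by \eqref{eq:theta}, and
\[
    \delta\bigl(n^2(1-r_j)r\bigr)=(1-r_j)(n^2t-ng)+n^2r_j(x_jr_j-t).
\]
Collecting terms,
\[
    \kappa-x_j+\delta(V_j)
    =(t-x_j)(1-n^2r_j^2)+n^2t(1-r_j)^2-(1-r_j)\,ng.
\]
As \(\Lambda\) is increasing, \(1-r_j\le-\log r_j\le\Lambda\cdot(t-x_j)\).
Together with Lemma~\ref{lem:barrier}, this yields
\[
    \kappa-x_j+\delta(V_j)\ge n^2(1-r_j)^2\Bigl(\frac{1+r_j}\Lambda+t\Bigr).
\]
The last factor is at least \(t+1/\Lambda=\Lambda+\Lambda'/\Lambda>0\), which
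proves \eqref{eq:claim}.
\end{proof}

Every exchangeable Gaussian distribution can be written
\(\Gauss(\mu\one,a^2I_d+bJ)\), with \(a\ge0\) and \(b\ge-a^2/d\). Subtracting the
average of the coordinates shows that its expected maximum is \(\mu+\kappa a\).

\begin{theorem}[Equicorrelated Gaussian vectors]\label{thm:equicorrelated}
Let \(X\sim\Gauss(\mu_X\one,a_X^2I_d+b_XJ)\) and
\(Y\sim\Gauss(\mu_Y\one,a_Y^2I_d+b_YJ)\). Assume that \(b_X\ge0\) or that
\(d=2\). Then
\[
    X\icxle Y\quad\Longleftrightarrow\quad
    X\projle Y\quad\text{and}\quad\E[\max_iX_i]\le\E[\max_iY_i].
\]
Explicitly, the conditions are
\[
    \mu_X\le\mu_Y,\qquad
    a_X^2+b_X\le a_Y^2+b_Y,\qquad
    \frac{a_X^2}d+b_X\le\frac{a_Y^2}d+b_Y,\qquad
    \mu_X+\kappa a_X\le\mu_Y+\kappa a_Y.
\]
\end{theorem}

\begin{proof}
On the unit simplex, \(\|\xi\|^2\) ranges over \([1/d,1]\), so the two middle
inequalities express copositivity. Necessity is clear. For sufficiency, if
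\(a_Y\ge a_X\), the third inequality makes \(\Delta\) positive semidefinite and
\eqref{eq:muller} applies. Suppose therefore that \(a_Y<a_X\).

If \(d=2\), the vectors \(v=(1,1)'\) and \(u=(1,-1)'\) satisfy \eqref{eq:basis}.
Proposition~\ref{prop:planar} gives the translation
\((a_X-a_Y)\one/\sqrt\pi\). Since \(\kappa=1/\sqrt\pi\), it is at most
\((\mu_Y-\mu_X)\one\).

If \(b_X\ge0\), set, for \(a\in[a_Y,a_X]\),
\[
    X_a=aZ+\Bigl(\mu_X+\kappa(a_X-a)+\sqrt{a_X^2+b_X-a^2}\;\zeta\Bigr)\one.
\]
For regular \(f\) and \(a\in(a_Y,a_X)\), formula \eqref{eq:interpolation} gives
\[
    \frac d{da}\E[f(X_a)]
    =a\,\E\bigl[\tr H(X_a)-\one'H(X_a)\one\bigr]-\kappa\,\E[\one'\nabla f(X_a)].
\]
This is nonpositive by Proposition~\ref{prop:hessian}, applied conditionally on
\(\zeta\) to functions of the form \(x\mapsto f(ax+s\one)\). Thus
\(X\icxle X_{a_Y}\). Finally, \(X_{a_Y}\icxle Y\) by \eqref{eq:muller} and the
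second and fourth inequalities.
\end{proof}

\section{Copositivity in arbitrary dimension}\label{sec:copositive}

\subsection{Two Gaussian vectors}

We now drop all symmetry assumptions. For \(f\) as in \eqref{eq:polyhedral} and
\(X\sim\Gauss(0,\Sigma_X)\), define
\[
    \rho_X(r)=\max_j\Bigl(r\sqrt{\xi_j'\Sigma_X\xi_j}-\alpha_j\Bigr),
    \qquad r\in\R.
\]
This nondecreasing convex function retains, at each quantile level \(\Phi(r)\),
only the extremal direction \(\xi_j\). It controls \(f(X)\) from both sides.

\begin{lemma}[Reduction to a common scalar Gaussian variable]\label{lem:profile}
Let \(\beta\in\R^d\) satisfy \(\P(X\le\beta)\ge\frac12\), and let \(c\ge0\). Then
\[
    \E[f(X-\beta-c\sigma_X)]\le\E\bigl[\rho_X((\zeta-c)_+)\bigr]
    \quad\text{and}\quad
    \E[\rho_X(\zeta+c)]\le\E[f(X+c\sigma_X)].
\]
\end{lemma}

\begin{proof}
Set \(h_j=\sqrt{\xi_j'\Sigma_X\xi_j}\). Since \(\xi_j\ge0\), the triangle
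inequality in \(L^2\) gives \(h_j\le\xi_j'\sigma_X\).

Write \(X=\Sigma_X^{1/2}Z\) and \(A=\{z:\Sigma_X^{1/2}z\le\beta\}\). If \(z\) is
the point of \(A\) nearest to \(Z\), then
\[
    \xi_j'(X-\beta)\le\xi_j'\Sigma_X^{1/2}(Z-z)\le h_j\dist(Z,A).
\]
Hence \(f(X-\beta-c\sigma_X)\le\rho_X((\dist(Z,A)-c)_+)\). By \eqref{eq:iso},
\(\dist(Z,A)\) is stochastically smaller than \(\zeta_+\). This proves the first
inequality.

For each \(j\), we have \(f(X+c\sigma_X)\ge\xi_j'X+ch_j-\alpha_j\). The quantile
of \(f(X+c\sigma_X)\) at level \(\Phi(r)\) is therefore at least
\((r+c)h_j-\alpha_j\). Maximising over \(j\) and integrating against
\(\varphi(r)\,dr\) proves the second.
\end{proof}

\begin{theorem}[The exact condition on the covariance matrices]\label{thm:copositive}
Let \(X\sim\Gauss(0,\Sigma_X)\) and \(Y\sim\Gauss(0,\Sigma_Y)\), where the
matrices may be singular. The following are equivalent:
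\begin{enumerate}[label=(\roman*)]
    \item \(\Sigma_Y-\Sigma_X\) is copositive;
    \item \(X\icxle Y+m\) for some \(m\in\R^d\);
    \item \(X\icxle Y+\beta+\sigma_Y/\sqrt{2\pi}\) for every \(\beta\) such that
    \(\P(X\le\beta)\ge\frac12\).
\end{enumerate}
One can always take \(\beta=\sqrt{2\log d}\,\sigma_X\).
\end{theorem}

\begin{proof}
The last assertion follows from a union bound and
\(\overline\Phi(t)\le\frac12e^{-t^2/2}\) for \(t\ge0\). Hence (iii) implies
(ii), and (ii) implies (i) by \eqref{eq:scalar}.

Assume (i), so that \(\rho_X\le\rho_Y\) on \(\R_+\). Let
\(c=\E[\zeta_+]=1/\sqrt{2\pi}\). Then \(\zeta_+\icxle\zeta+c\): the stop-loss
inequality is immediate at thresholds \(t\ge0\), and follows from Jensen's
inequality at thresholds \(t<0\). Applying Lemma~\ref{lem:profile} to \(X\) and
to \(Y\), we get
\[
    \E[f(X-\beta)]\le\E[\rho_X(\zeta_+)]\le\E[\rho_Y(\zeta_+)]
    \le\E[\rho_Y(\zeta+c)]\le\E[f(Y+c\sigma_Y)].
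\]
By Remark~\ref{rem:tests}, \(X-\beta\icxle Y+c\sigma_Y\), which is (iii).
\end{proof}

\begin{remark}[Optimality of the translation]
Let \(X\) have unit variances and set \(w=\E[\max_iX_i]\). Let \(t^*\) be the
least \(t\) such that \(X\icxle Y+t\one\) for every centred Gaussian \(Y\) with
unit variances satisfying (i). Then
\[
    w\le t^*\le w+\sqrt{2/\pi}.
\]
The lower bound is Theorem~\ref{thm:comonotone}, since \(J-\Sigma_X\) has
nonnegative entries. For the upper bound, take \(\beta=M\one\), where \(M\) is
the median of \(\max_iX_i\). By \eqref{eq:iso}, this maximum is stochastically
larger than \(M-\zeta_-\), so \(M\le w+1/\sqrt{2\pi}\). For independent
coordinates, \(w\sim\sqrt{2\log d}\).
\end{remark}

\begin{corollary}[Complexity]\label{cor:hard}
Deciding increasing convex order between Gaussian vectors with integer means
and integer positive definite covariance matrices is co-NP-hard.
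\end{corollary}

\begin{proof}
Deciding whether a symmetric integer matrix \(\Delta\) is copositive is
co-NP-complete~\cite{MK}. Set \(k=1+\sum_{i,j}|\Delta_{ij}|\). Then
\(kI_d+\Delta\) is positive definite, with diagonal entries at most \(2k\). By
Theorem~\ref{thm:copositive}, \(\Delta\) is copositive if and only if
\(\Gauss(0,kI_d)\icxle\Gauss((d+1)k\one,\,kI_d+\Delta)\).
\end{proof}

\subsection{Arbitrary dominating distributions and Gaussian mixtures}

The phenomenon of Theorem~\ref{thm:triangle} disappears as soon as the
dominated vector is Gaussian. We write \(Y_-\) for the vector of negative parts
of \(Y\).

\begin{theorem}[Positive projections suffice up to a translation]\label{thm:general}
Let \(X\sim\Gauss(0,\Sigma_X)\), let \(\P(X\le\beta)\ge\frac12\), and let
\(Y\in L^1\) satisfy \(\E[Y]\ge0\). Suppose that, for some \(q\in(0,1]\),
\begin{equation}\label{eq:weak}
    \forall\xi\in\R_+^d,\ \forall t\ge0,\quad
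    q\,\E[(\xi'X-t)_+]\le\E[(\xi'Y-t)_+].
\end{equation}
Then \(X\icxle Y+\beta+c\sigma_X+\E[Y_-]\), where \(c=\sqrt{9/4+2\log(1/q)}\).
In particular, for every \(Y\in L^1\),
\[
    X\projle Y\quad\Longrightarrow\quad
    X\icxle Y+\Bigl(\sqrt{2\log d}+\frac32\Bigr)\sigma_X+\E[Y_-].
\]
\end{theorem}

\begin{proof}
Let \(f\) be as in \eqref{eq:polyhedral}. Subtracting a constant, we may assume
that \(f(0)=0\). Then \(\min_j\alpha_j=0\) and \(\rho_X(0)=0\). Set
\(L=\E[f(Y)_+]\). For \(r\ge0\), \eqref{eq:weak} gives
\[
    \overline\Phi(r)\,\rho_X(r)\le\max_j\E[(\xi_j'X-\alpha_j)_+]\le\frac Lq.
\]
By Lemma~\ref{lem:profile}, \eqref{eq:mills} and \(c\ge\frac32\),
\[
    \E[f(X-\beta-c\sigma_X)]
    \le\frac Lq\int_0^\infty\frac{\varphi(r+c)}{\overline\Phi(r)}\,dr
    \le Le^{-9/8}\int_0^\infty(r+1)e^{-cr}\,dr\le\frac L2.
\]
Now let \(s=\E[Y_-]\) and \(W=f(Y+s)\), and choose \(j\) with \(\alpha_j=0\).
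Since \(W\ge\xi_j'(Y+s)\), we have \(\E[W]\ge\xi_j's\) and
\(W_-\le\xi_j'Y_-\). Thus \(\E[W_-]\le\E[W]\), and
\[
    L\le\E[W_+]=\E[W]+\E[W_-]\le2\,\E[f(Y+s)].
\]
This proves the main assertion. If \(X\projle Y\), then \(\E[Y]\ge0\) and
\eqref{eq:weak} holds with \(q=1\).
\end{proof}

\begin{corollary}[Finite Gaussian mixtures]
Let \(X\) and \(Y\) be finite Gaussian mixtures with positive weights, arbitrary
component means, and component covariance matrices \((\Sigma_k)_k\) and
\((\Gamma_l)_l\) respectively. Then \(X\icxle Y+m\) for some \(m\) if and only
if
\[
    \forall\xi\in\R_+^d,\quad
    \max_k\xi'\Sigma_k\xi\le\max_l\xi'\Gamma_l\xi.
\]
\end{corollary}

\begin{proof}
For necessity, test with \(x\mapsto e^{\lambda\xi'x}\), take logarithms, divide
by \(\lambda^2\) and let \(\lambda\to+\infty\). For sufficiency, translate \(Y\)
so that its component means are nonnegative, and let \(q\) be its smallest
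weight. For each \(\xi\), keep only a component maximising
\(\xi'\Gamma_l\xi\). By \eqref{eq:scalar}, this shows that \eqref{eq:weak} holds
for every \(\Gauss(0,\Sigma_k)\). Each component of \(X\) is therefore dominated
by some \(Y+m_k\), and any \(m\) above all the \(m_k\) works.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Of the two conditions in \eqref{eq:muller}, copositivity is the one that
describes the covariance matrices of ordered Gaussian vectors. Positive
projections miss only a translation, whose worst-case size is the expected
maximum of the dominated vector, up to an additive constant. In the comonotone
and equicorrelated cases, one test function of maximum type gives this
translation exactly.

Two questions remain. Our proof of Theorem~\ref{thm:equicorrelated} uses
conditional independence of the coordinates when \(d\ge3\), and we do not know
whether the assumption \(b_X\ge0\) can be removed. Also, the translation in
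Theorem~\ref{thm:copositive} does not vanish as \(\Delta\) approaches the
positive semidefinite cone. An estimate that is sharp for each pair of
covariance matrices, up to a universal factor, is still to be found.

\begin{thebibliography}{99}

\bibitem{AS} A.~Arlotto and M.~Scarsini. Hessian orders and multinormal
distributions. \emph{J. Multivariate Anal.}, 100:2324--2330, 2009.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic
Geometry}. Springer, 1998.

\bibitem{Borell} C.~Borell. The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.}, 30:207--216, 1975.

\bibitem{Gueant} O.~Gu\'eant. Convex order beyond dimension one: projection
tests, counterexamples and Gaussian mixtures. arXiv:2610.07404, 2026.

\bibitem{JP} B.~Jourdain and G.~Pag\`es. Convex comparison of Gaussian
mixtures. arXiv:2410.07958, 2024.

\bibitem{Latala} R.~Lata{\l}a. On weak tail domination of random vectors.
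\emph{Bull. Pol. Acad. Sci. Math.}, 57:75--80, 2009.

\bibitem{Muller} A.~M\"uller. Stochastic ordering of multivariate normal
distributions. \emph{Ann. Inst. Statist. Math.}, 53:567--575, 2001.

\bibitem{MS} A.~M\"uller and D.~Stoyan. \emph{Comparison Methods for Stochastic
Models and Risks}. Wiley, 2002.

\bibitem{MK} K.~G.~Murty and S.~N.~Kabadi. Some NP-complete problems in
quadratic and nonlinear programming. \emph{Math. Programming}, 39:117--129,
1987.

\bibitem{PZY} T.~Pu, Y.~Zhang and C.~Yin. Generalized location-scale mixtures
of elliptical distributions: definitions and stochastic comparisons.
arXiv:2103.16227, 2021.

\bibitem{Stein} C.~Stein. \emph{Approximate Computation of Expectations}.
Institute of Mathematical Statistics, 1986.

\bibitem{ST} V.~N.~Sudakov and B.~S.~Tsirelson. Extremal properties of
half-spaces for spherically invariant measures. \emph{J. Soviet Math.},
9:9--18, 1978.

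\bibitem{Yin} C.~Yin. Stochastic orderings of multivariate elliptical
distributions. arXiv:1910.07158, 2019.

\end{thebibliography}

\end{document}
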